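\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{The size of Tukey's central regions in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How far from the sample mean can an almost deepest point be? For $n$ isotropic Gaussian observations in $\mathbb R^d$, we show that the points whose halfspace depth is within $\eps$ of the maximum form a set that contains the sample mean and has diameter of exact order $\eps+\sqrt\eps\,(d/n)^{1/4}$. The constants are absolute, and the result holds for $\eps$ above $(nd)^{-1/2}+(d/n)^{3/4}$, up to logarithmic factors in this threshold. In the same range we find the exact order of the Euclidean error of Tukey's median under adversarial contamination, for every covariance matrix. This answers a question of Minsker and Shen. We also show that, once $n\ge d^5\log^5n$, Tukey's median lies within $\mathrm{polylog}(d)/\sqrt n$ of the sample mean. The proofs describe, in all directions at once, the near-maximizers of a Gaussian field on the sphere.
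\end{abstract}
\maketitle

\section{Introduction}

Halfspace depth, due to \citet{tukey} and \citet{dg}, ranks the points of $\mathbb R^d$ from the center of a data set outwards. Let $P_n$ be the empirical measure of $X_1,\dots,X_n$, and let $H(z,v)=\{x:\ip{x-z}{v}\ge0\}$. The empirical depth and its \emph{central regions} are
\[
D_n(z)=\inf_{\|v\|=1}P_nH(z,v),\qquad R_n(\eps)=\{z: D_n(z)\ge \max D_n-\eps\}.
\]
These regions are convex. The smallest one, $R_n(0)$, is Tukey's median set, and its barycenter $\widehat\mu_n$ is Tukey's median. In fixed dimension, the limit law of $\widehat\mu_n$ is described by a max-min problem for a Gaussian process \citep{nolan,bh,masse}. Concentration of depth regions around their population versions was studied by \citet{brunel}.

The central regions govern the robustness of the median: an adversary who replaces $\eps n$ observations cannot move it out of $R_n(2\eps)$. For isotropic Gaussian data, the uniform law of large numbers bounds the diameter of $R_n(\eps)$ by a multiple of $\eps+\sqrt{d/n}$ \citep{cgr}. \citet{ms} improved this bound for small $\eps$, when $d$ is fixed and $n\to\infty$, with constants that depend on $d$ in an unspecified way. This leaves a basic question: \emph{how large is $R_n(\eps)$ as a function of $n$, $d$ and $\eps$?}

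We show that below the level $\sqrt{d/n}$, and down to an explicit threshold, the diameter is of the order of the geometric mean of $\eps$ and $\sqrt{d/n}$ (Theorem \ref{th:size}). The same quantity gives the effect of contamination on Tukey's median (Theorem \ref{th:error}). Upper bounds are proved in Section \ref{sec:main} and lower bounds in Section \ref{sec:lower}. Section \ref{sec:disc} describes what remains open.

\subsection{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $S$ for the unit sphere in $\mathbb R^d$, $B(z,r)$ for a closed ball, and $\bar X$ for the sample mean. The effective rank of $\Sigma$ is $r(\Sigma)=\mathrm{tr}(\Sigma)/\|\Sigma\|$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $\lesssim$, $\asymp$ hide absolute constants only. Throughout, $d\ge2$.

\section{Main results}\label{sec:main}

Let $X_1,\dots,X_n$ be i.i.d.\ $N(\mu,\Sigma)$ with $\Sigma$ non-singular. Let $Y_1,\dots,Y_n$ differ from this sample in at most $\eps n$ positions, and let $\widehat\mu_n^Y$ be their Tukey's median. At a fixed confidence level, \citet{cgr} give
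\begin{equation}\label{eq:cgr}
\|\widehat\mu^Y_n-\mu\|\lesssim\|\Sigma\|^{1/2}\big(\sqrt{d/n}+\eps\big),
\end{equation}
whereas an estimator of \citet{mz} attains the optimal rate
\begin{equation}\label{eq:opt}
\|\Sigma\|^{1/2}\big(\sqrt{r(\Sigma)/n}+\eps\big).
\end{equation}
For $\Sigma=I_d$ and fixed $d\ge3$, Theorem 2.2 of \citet{ms} states that
\[
\mathrm{diam}\,R_n(\eps)\le n^{-1/2}+O_P\big(\eps\vee n^{-\frac12-\frac1{2(d-1)}}\log^{3/2}n\big),
\]
and that the diameter is $o_P(n^{-1/2})$ if $\eps=o(n^{-1/2})$. For $d=2$ it gives $O_P(\eps\vee n^{-3/4}\log^{1/2}n)$. They deduce that Tukey's median attains \eqref{eq:opt} when $\eps\le c(d)n^{-1/2}$, and ask what happens when $\eps\asymp\sqrt{r(\Sigma)/n}$.

Our results involve the radius and the threshold
\[
\rho(\eps)=\eps+\sqrt\eps\Big(\frac dn\Big)^{1/4},\qquad
\eps_0=\frac{\log^Ad}{\sqrt{nd}}+\Big(\frac dn\Big)^{3/4}\log^{5/4}n,
\]
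where $A$ is an absolute constant fixed in Appendix \ref{app:field}.

\subsection{Contamination-free framework}

\begin{theorem}\label{th:size}
Let $\Sigma=I_d$, $n\ge Cd$, $0<\eps\le1/4$ and $u\in S$. With probability at least $1-C(\eps_0/\eps)^2$,
\[
\{\bar X+su:\ |s|\le c\rho(\eps)\}\ \subseteq\ R_n(\eps)\ \subseteq\ B\big(\bar X,C\rho(\eps)\big).
\]
In particular, $\mathrm{diam}\,R_n(\eps)\asymp\eps+\sqrt\eps\,(d/n)^{1/4}$ on this event.
\end{theorem}

The square-root law holds in the range $\eps_0\ll\eps\ll\sqrt{d/n}$, which is non-empty as soon as $d\to\infty$ and $n\gg d\log^5n$. Taking $\eps=t^2\eps_0$ gives a bound for the median set.

\begin{corollary}[Tukey's median and the sample mean]\label{cor:mean}
Let $\Sigma=I_d$, $n\ge Cd$, and let $t>0$ satisfy $t^2\eps_0\le\sqrt{d/n}$. With probability at least $1-Ct^{-4}$,
\[
\sup_{z\in R_n(0)}\|z-\bar X\|\le Ct\bigg(\frac{\log^{A/2}d}{\sqrt n}+\Big(\frac{d\log n}n\Big)^{5/8}\bigg).
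\]
\end{corollary}

The second term can be dropped when $n\ge d^5\log^5n$. For comparison, $\|\bar X-\mu\|$ is of order $\sqrt{d/n}$.

\subsection{Adversarial contamination framework}

Let $\mathrm{Err}_n(\eps)$ be the supremum of $\|\widehat\mu_n^Y-\mu\|$ over all $Y_1,\dots,Y_n$ that differ from the sample in at most $\eps n$ positions.

\begin{theorem}\label{th:error}
Let $\Sigma$ be non-singular, $n\ge Cd$ and $0<\eps\le1/8$. With probability at least $1-C(\eps_0/\eps)^2$,
\[
c\big(\|\bar X-\mu\|+\|\Sigma\|^{1/2}\rho(\eps)\big)\le \mathrm{Err}_n(\eps)\le\|\bar X-\mu\|+C\|\Sigma\|^{1/2}\rho(\eps).
\]
\end{theorem}

For $\eps\gg\eps_0$, the worst-case error of Tukey's median therefore has exact order
\[
\|\Sigma\|^{1/2}\bigg(\sqrt{\frac{r(\Sigma)}n}+\eps+\sqrt\eps\Big(\frac dn\Big)^{1/4}\bigg).
\]
This matches \eqref{eq:opt} precisely when $\eps\lesssim r(\Sigma)/\sqrt{nd}$ or $\eps\gtrsim\sqrt{d/n}$. Now take $\eps\asymp\sqrt{r(\Sigma)/n}$, as in the question of Minsker and Shen. If $d\to\infty$ and $n\gg d^3\log^5n$, then $\eps\gg\eps_0$ for every $\Sigma$, and the error is of order
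\[
\|\Sigma\|^{1/2}\,\frac{(r(\Sigma)\,d)^{1/4}}{\sqrt n},
\]
the geometric mean of \eqref{eq:cgr} and \eqref{eq:opt}.

\begin{proof}[Proof of the upper bound in Theorem \ref{th:error}]
Contamination changes every depth by at most $\eps$, so $\widehat\mu_n^Y\in R_n(2\eps)$ \citep[Lemma 2.1]{ms}. Apply Theorem \ref{th:size} to the vectors $\Sigma^{-1/2}(X_i-\mu)$ and use the affine invariance of depth.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{th:size}}\label{sec:upper}

\textbf{Overview of the proof.} From now on $\mu=0$ and $\Sigma=I_d$. Put
\[
T_n(y,v)=\sqrt{2\pi n}\,\Big(\frac12-P_nH\big(\bar X+y/\sqrt n,\,v\big)\Big),\qquad T_n(y)=\sup_{v\in S}T_n(y,v).
\]
Thus $T_n(y)$ is the rescaled depth deficit of the point $\bar X+y/\sqrt n$. The process $T_n(y,v)$ behaves like $G(v)+\ip yv$, where $G$ is a Gaussian field with covariance $\arcsin q-q$, $q=\ip v{v'}$. Centering at $\bar X$ has removed the linear term, so the covariance vanishes to third order at $q=0$. We use this to show that forcing $v$ to have correlation $h$ with a given direction lowers the maximum of $G$ by about $h^2\sqrt d$. Maximizing $h\|y\|-h^2\sqrt d$ over $h$ then shows that $T_n(y)-T_n(0)$ grows like $\|y\|^2/\sqrt d$. The main difficulty is to bound the loss for all directions simultaneously.

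Set $\eta_0=\eps_0\sqrt{n/d}$. The following lemma is proved in the appendices.

\begin{lemma}\label{lem:key}
There are absolute constants $\eta_1,c_1,C_1>0$ and a number $m=m(n,d)$ with the following property. Let $n\ge d$, $0<\eta\le\eta_1$ and $u\in S$. With probability at least $1-C(\eta_0/\eta)^2$:
\begin{enumerate}
\item[(i)] for all $v\in S$ and $\|y\|\le\sqrt d$,
\[
T_n(y,v)\le m+C_1\eta\sqrt d-c_1\sqrt d\,\ip uv^2+\ip yv;
\]
\item[(ii)] for every $w\in S$ there is $v\in S$ with $\ip vw\ge c_1\sqrt\eta$ such that, for all $\|y\|\le\sqrt d$,
\[
T_n(y,v)\ge m-C_1\eta\sqrt d+\ip yv.
\]
\end{enumerate}
\end{lemma}

On this event, (ii) with $w=y/\|y\|$ and (i) give, respectively,
\begin{align}
T_n(y)&\ge m-C_1\eta\sqrt d+c_1\sqrt\eta\,\|y\| &&\text{for }\|y\|\le\sqrt d,\label{eq:growth}\\
T_n(su)&\le m+C\eta\sqrt d &&\text{for }|s|\le\sqrt{\eta d}.\label{eq:flat}
\end{align}

Let $\eta=\eps\sqrt{n/d}$, and suppose first that $\eta\le\eta_1$. If $C'$ is a large constant, then
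\[
T_n(y)>T_n(0)+\sqrt{2\pi}\,\eta\sqrt d=T_n(0)+\sqrt{2\pi n}\,\eps\qquad\text{whenever }\|y\|=C'\sqrt{\eta d}.
\]
Here we have decreased $\eta_1$ so that $C'\sqrt{\eta_1}\le1$. The set $\{z:D_n(z)\ge D_n(\bar X)-\eps\}$ is convex and contains both $\bar X$ and $R_n(\eps)$. It misses the sphere around $\bar X$ of radius $C'\sqrt{\eta d/n}=C'\sqrt\eps\,(d/n)^{1/4}$, so it lies inside that sphere.

Suppose now that $\eta>\eta_1$, and write $P=N(0,I_d)$. By the Vapnik--Chervonenkis bound for halfspaces and Gaussian concentration,
\begin{equation}\label{eq:vc}
\sup_{z,v}|(P_n-P)H(z,v)|\vee\|\bar X\|\le\delta:=C_2\sqrt{d/n}+\eps/40
\end{equation}
outside an event of probability $2e^{-cn\eps^2}\lesssim(\eta^2d)^{-2}\lesssim(\eta_0/\eta)^2$. The last step uses $\eta_0\gtrsim1/d$. Under \eqref{eq:vc}, each $z\in R_n(\eps)$ satisfies $\Phi(-\|z\|)\ge\frac12-\eps-2\delta\ge\frac18$, where $\Phi$ is the standard normal distribution function. Hence $\|z-\bar X\|\lesssim\eps+\delta\lesssim\eps$. \qed

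\section{Lower bounds for the central regions and the estimation error}\label{sec:lower}

Keep $\eta=\eps\sqrt{n/d}$ and put $\eta_2=40C_2$. Both $R_n(\eps)$ and $\mathrm{Err}_n(\eps)$ increase with $\eps$. So the range $\eta_1<\eta<\eta_2$ reduces to $\eta=\eta_1$, and it suffices to treat $\eta\le\eta_1$ and $\eta\ge\eta_2$. We may also assume $\eps\ge\eps_0$.

\begin{proof}[Proof of the left inclusion in Theorem \ref{th:size}]
Let $\eta\le\eta_1$, and apply Lemma \ref{lem:key} with $\eta'=\theta\eta$, where $\theta$ is a small constant. By Section \ref{sec:upper}, the minimum of $T_n(y)$ is attained in $\|y\|\le\sqrt d$. So \eqref{eq:growth} and \eqref{eq:flat} give, for $|s|\le\sqrt{\eta'd}$,
\[
T_n(su)-\min_yT_n(y)\le C\theta\eta\sqrt d\le\sqrt{2\pi n}\,\eps.
\]
This says that $\bar X+su/\sqrt n\in R_n(\eps)$.

If $\eta\ge\eta_2$, then $\delta\le\eps/20$ in \eqref{eq:vc}. On that event $\max D_n\le\frac12+\delta$ and $D_n(z)\ge\frac12-\delta-\|z\|/2$. Therefore $B(\bar X,\eps)\subseteq R_n(\eps)$.
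\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:error}]
We work with the standardized sample. Let $k=\lfloor\eps n\rfloor\ge\eps n/2$ and $n'=n-k$, and let $\bar X'$ be the mean of $X_1,\dots,X_{n'}$. The adversary moves the last $k$ observations to a single point $z$. Let $N(v)$ be the number of $i\le n'$ with $X_i\in H(z,v)$. Then $z$ is the only deepest point of the new sample, provided that
\begin{equation}\label{eq:capture}
\text{for every $w\in S$ there is $v\in S$ with $\ip vw>0$ and $N(v)<k+\min N$.}
\end{equation}
Indeed, $z$ has depth $(k+\min N)/n$. Given $z'\ne z$, take $w=(z'-z)/\|z'-z\|$. The halfspace $H(z',v)$ lies in $H(z,v)$ and does not contain $z$, so $z'$ has depth at most $N(v)/n$.

We verify \eqref{eq:capture} for $z=\bar X'\pm c\rho(\eps)u$. If $\eta\le\eta_1$, apply Lemma \ref{lem:key} to the first $n'$ observations with $\eta'=\theta\eta$, and let $|s|\le\sqrt{\eta'd}$. By (i), the vector $v$ supplied by (ii) satisfies $|\ip uv|\lesssim\sqrt{\eta'}$. Hence $T_{n'}(su,v)\ge m-C\eta'\sqrt d$. Comparing with \eqref{eq:flat}, we get for $z=\bar X'+su/\sqrt{n'}$ and small $\theta$
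\[
N(v)-\min N\le C\eta'\sqrt{n'd}\le C\theta\eps n<k.
\]
If $\eta\ge\eta_2$, use \eqref{eq:vc} for the first $n'$ observations. Its right side is then at most $\eps/10$. For $\|z-\bar X'\|\le\eps/10$, every $N(v)$ is within $\eps n/5$ of $n'/2$, and \eqref{eq:capture} follows.

Now let $u$ be a top eigenvector of $\Sigma$. Choosing the better sign and using affine equivariance,
\[
\mathrm{Err}_n(\eps)\ge\max\big\{\|\Sigma^{1/2}\bar X'\|,\ c\|\Sigma\|^{1/2}\rho(\eps)\big\}.
\]
Finally, $\bar X-\bar X'\sim N(0,\frac k{nn'}I_d)$. Markov's inequality for the fourth moment gives $\PP(\|\bar X-\bar X'\|>\eps)\lesssim(d/n)^2\eps^{-2}\le(\eps_0/\eps)^2$. Since $\eps\le\rho(\eps)$, we can replace $\bar X'$ by $\bar X$ at the cost of a constant factor.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorems \ref{th:size} and \ref{th:error} are sharp up to absolute constants, but only for $\eps\gtrsim\eps_0$. The natural final statement would have $\eps_0=1/\sqrt{nd}$ for all $n\ge Cd$, and would place Tukey's median within $O_P(n^{-1/2})$ of the sample mean uniformly in $d$. We have not proved this. For $n\ge d^5\log^5n$ we miss it by a power of $\log d$. For smaller $n$ we also lose the term $(d/n)^{3/4}\log^{5/4}n$, which comes entirely from the Gaussian approximation in Appendix \ref{app:approx}.

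When $d$ is fixed and $\eps=o(n^{-1/2})$, our bound on the diameter is only $O_P(n^{-1/2})$. It does not replace the finer bounds of \citet{ms} in that regime. It would be interesting to know, as a function of $d$, where the square-root law stops, and whether the failure probability $(\eps_0/\eps)^2$ can be made exponentially small.

\appendix

\section{Proof of Lemma \ref{lem:key}}\label{app:approx}

Write $\arcsin q-q=\sum_ka_kq^k$, where $k$ runs over the odd integers $k\ge3$. Here $a_3=1/6$ and $0<a_k\lesssim k^{-3/2}$. To stay in finite dimension, fix a large $K$ and let $\xi(q)=\sum_{k\le K}a_kq^k$. No constant below depends on $K$. Let $g=(g_1,g_3,g_5,\dots)$ consist of independent standard Gaussian tensors $g_k\in(\mathbb R^d)^{\otimes k}$, $k\le K$, and set
\[
G(v)=\sum_{3\le k\le K}\sqrt{a_k}\,\ip{g_k}{v^{\otimes k}},\qquad m=\E\max_SG.
\]
Then $\E G(v)G(v')=\xi(\ip v{v'})$. The next lemma is proved in Appendix \ref{app:field}.

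\begin{lemma}\label{lem:field}
Let $0<h\le h_0$, where $h_0$ is an absolute constant, and let $u\in S$. With probability at least $1-C(h^2d)^{-2}\log^{2A}d$:
\begin{enumerate}
\item[(a)] $G(v)+c\sqrt d\,\ip uv^2\le m+Ch^2\sqrt d$ for all $v\in S$;
\item[(b)] $\max\{G(v):v\in S,\ \ip vw\ge ch\}\ge m-Ch^2\sqrt d$ for all $w\in S$.
\end{enumerate}
\end{lemma}

We transfer it to $T_n$. Put $h=\sqrt\eta$, $\gamma=\eta\sqrt d$ and $\gamma_0=d^{3/4}n^{-1/4}\log^{5/4}n\le\eta_0\sqrt d$. We may assume that $n$ is large and $\eta_0\le\eta\le1$. Since $\eta_0^2\gtrsim d^{-2}\vee n^{-1/2}$, events of probability $O(e^{-cd}+1/n)$ can be ignored. Let $\mathcal N$ be a $1/n$-net of $S$ with at most $(3n)^d$ points.

\medskip\noindent\textbf{Step 1: linearization.} Differences of two halfspaces form a class of VC dimension $O(d)$. By the relative deviation inequality \citep[Theorem 5.1]{bbl}, with probability at least $1-1/n$ every such set $E$ satisfies
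\[
|P_nE-PE|\lesssim\sqrt{PE\cdot d\log n/n}+d\log n/n.
\]
Assume $\|\bar X\|\le2\sqrt{d/n}$, and let $z=\bar X+y/\sqrt n$ with $\|y\|\le\sqrt d$. Take $v\in S$ and $v'\in\mathcal N$ with $\|v-v'\|\le1/n$. Then $P(H(z,v)\triangle H(0,v'))\lesssim\sqrt{d/n}$ and $PH(z,v)=\frac12-\ip zv/\sqrt{2\pi}+O(\|z\|^3)$. It follows that, uniformly in $y,v,v'$,
\begin{equation}\label{eq:lin}
T_n(y,v)=\frac1{\sqrt n}\sum_{i=1}^nf(\ip{X_i}{v'})+\ip yv+O(\gamma_0),\qquad f(x)=x-\sqrt{\pi/2}\,\mathrm{sign}(x).
\end{equation}
For standard normal variables $Z,Z'$ with correlation $q$, we have $\E f(Z)f(Z')=\arcsin q-q$.

\medskip\noindent\textbf{Step 2: truncation.} By Gaussian concentration and a union bound, with probability at least $1-1/n$ every signed sum of $j$ distinct observations has norm at most $\sqrt{jd}+Cj\sqrt{\log n}$, for all $j$. Let $L=C'\sqrt{\log n}$ with $C'$ large. On this event, for all $v\in S$,
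\[
\sum_i(|\ip{X_i}v|-L)_+\le\max_j(\sqrt{jd}-j)\le d.
\]
As $d/\sqrt n\le\gamma_0$, formula \eqref{eq:lin} remains true if the term $x$ in $f$ is clipped to $[-L,L]$. With this new $f$, set $\zeta_i=(f(\ip{X_i}v))_{v\in\mathcal N}$ and $U=n^{-1/2}\sum_i\zeta_i$. The $\zeta_i$ are symmetric and have entries bounded by $2L$. For $C'$ and $K$ large, the covariances of $U$ and of $G|_{\mathcal N}$ differ entrywise by at most $n^{-5}$.

\medskip\noindent\textbf{Step 3: interpolation.} We follow the smooth-maximum method of \citet{cck}. Consider a function on $\mathbb R^{\mathcal N}$ of the form
\[
F(x)=\pm\min_{w\in\mathcal N}\max_{v\in\mathcal N_w}(x_v+b_v),\qquad\emptyset\ne\mathcal N_w\subseteq\mathcal N.
\]
Replace the maximum by $\beta^{-1}\log\sum e^{\beta(\cdot)}$ and the minimum by $-\beta^{-1}\log\sum e^{-\beta(\cdot)}$, with $\beta=Cd\log n/\gamma$. This changes $F$ by at most $\gamma$. The array of $j$-th derivatives of either smoothed operation has $\ell_1$ norm $O(\beta^{j-1})$ for $j\le4$. By the chain rule, so does that of their composition. Compose further with a smooth function that rises from $0$ to $1$ on $[a+\gamma,a+2\gamma]$. We obtain $\Lambda$ with
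\[
I\{F\ge a+3\gamma\}\le\Lambda\le I\{F\ge a\},\qquad\|\nabla^j\Lambda\|_{\ell_1}\lesssim\beta^{j-1}/\gamma\quad(1\le j\le4).
\]
Take $G$ independent of the sample, and let $W=\sqrt\tau\,U+\sqrt{1-\tau}\,G|_{\mathcal N}$. Gaussian integration by parts gives
\[
2\frac{\mathrm d}{\mathrm d\tau}\E\Lambda(W)=\sum_{i=1}^n\Big(\frac{\E\ip{\nabla\Lambda(W)}{\zeta_i}}{\sqrt{\tau n}}-\frac{\E\ip{\nabla^2\Lambda(W)}{\mathrm{Cov}\,\zeta_i}}n\Big)+O\Big(\frac\beta{\gamma n^5}\Big).
\]
Expand the $i$-th summand around $W-\sqrt{\tau/n}\,\zeta_i$, which is independent of $\zeta_i$. The terms with second derivatives cancel, and those with first or third derivatives vanish by symmetry. The remainders add up to $O(\beta^3L^4/(\gamma n))=O((\gamma_0/\gamma)^4)$. Hence, for every $a$,
\begin{equation}\label{eq:transfer}
\PP(F(U)\ge a+3\gamma)\le\PP(F(G|_{\mathcal N})\ge a)+C(\gamma_0/\gamma)^2.
\end{equation}

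By Dudley's bound and \eqref{eq:xi} below, $\sup_{\|v-v'\|\le1/n}|G(v)-G(v')|$ has $L_2$ norm $O(\sqrt{d\log n/n})$. It therefore exceeds $\gamma$ with probability $O((\gamma_0/\gamma)^2)$. So Lemma \ref{lem:field} holds, with other constants, when $v$ and $w$ are restricted to $\mathcal N$. Apply \eqref{eq:transfer} to
\[
\max_{v\in\mathcal N}\big(x_v+c\sqrt d\ip uv^2\big)\qquad\text{and}\qquad-\min_{w\in\mathcal N}\ \max_{v\in\mathcal N:\,\ip vw\ge ch}x_v.
\]
This gives (a) and (b) for $U$ on $\mathcal N$. Since $1/n\ll h$ and $\sqrt d/n\le\gamma_0$, claims (i) and (ii) of Lemma \ref{lem:key} follow from \eqref{eq:lin}. \qed

\section{Proof of Lemma \ref{lem:field}}\label{app:field}

The field $G$ is a spherical mixed $p$-spin Hamiltonian, and several ideas below come from the theory of such models. The route from sensitivity to noise (``chaos'') to small variance and to many near-maximizers is due to \citet{chat}; see \citet{cs} for chaos in spherical models. Conditioning on the maximizer and applying Harg\'e's inequality is the method of \citet{eldan}. The amplification of an overlap gap in Lemma \ref{lem:chaos} was suggested by the positive-correlation argument of \citet{hs}. The use of many nearly orthogonal points to obtain uniform concentration comes from \citet{subag}.

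We may assume that $d$ exceeds a large absolute constant, since otherwise the lemma is void. The constant $h_0$ will be decreased finitely many times. We use the bounds
\begin{equation}\label{eq:xi}
|\xi(q)|\le|q|^3,\qquad \frac{1-q}8\le\xi(1)-\xi(q)\le\arccos q,\qquad 0\le\xi'(q)\lesssim q^2\ \text{ for }|q|\le\tfrac34.
\end{equation}
Dudley's bound gives the following. If a centered Gaussian process $Z$ on $S$ has variances at most $s^2\le1$ and $\E(Z_v-Z_{v'})^2\le\pi\|v-v'\|$, then
\begin{equation}\label{eq:dudley}
\E\sup|Z|\lesssim s\sqrt{d\log(e/s)}.
\end{equation}

Let $G_h(v)=G(v)+h\ip{g_1}v$. Denote its maximum over $S$ by $M_h=M_h(g)$, and put $m_h=\E M_h$ and $V_h=\mathrm{Var}\,M_h$. For $h\le1$ the function $M_h$ is convex and $2$-Lipschitz. It is differentiable almost everywhere, so the maximizer $v_h=v_h(g)$ is almost surely unique. By \eqref{eq:xi}, \eqref{eq:dudley} and the Sudakov--Fernique inequality, $m_h\asymp\sqrt d$.

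\subsection{Comparison inequalities}
Write $\tilde g\preceq g$ if $\E F(\tilde g)\le\E F(g)$ for all convex $F$ of at most exponential growth. Set
\[
p_h(\delta)=\min\big\{V_h/(\delta^4d),\ e^{-c\delta^4d}\big\},\qquad B_\delta(g)=\max\{G_h(v):v\in S,\ \ip vu\ge\delta\}.
\]

\begin{lemma}\label{lem:comp}
Let $0\le h\le1$. Then $m_h-m\asymp h^2\sqrt d$. Moreover, there is an absolute constant $c_2\le1$ such that, for $0<\delta\le1$ and $\tilde g\preceq g$,
\[
\PP\big(B_\delta(\tilde g)\ge m_h-2c_2\delta^2\sqrt d\big)+\PP\big(M_h\le m_h-c_2\delta^2\sqrt d\big)\lesssim p_h(\delta).
\]
\end{lemma}

\begin{proof}
Let $g'\in\mathbb R^d$ and $Z\in\mathbb R$ be standard normal and independent of each other and of $g$. For $b\ge0$ put $\alpha=(1+8b^2)^{1/2}$. By \eqref{eq:xi}, the process $G_h(v)+b\ip{g'}v+b'Z$ has smaller increments than $\alpha G_h$, and a suitable $b'\ge0$ makes the variances equal. By Slepian's inequality, its maximum is stochastically smaller than $\alpha M_h$. The case $h=0$ gives $m_b-m\lesssim b^2\sqrt d$.

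Now let $s=b\,\E\|g'\|\asymp b\sqrt d$. Apply Jensen's inequality to $\|g'\|$ and $Z$, and use rotation invariance. For every increasing convex $F$, we get
\[
\E F(B_\delta(g)+s\delta)\le\E F\big(\max_v(G_h(v)+s\ip uv)\big)\le\E F(\alpha M_h).
\]
Since $B_\delta$ is convex, $g$ may be replaced by $\tilde g$ on the left. Take $s=8c_2\delta\sqrt d$, with $c_2$ so small that $\alpha\le2$ and $(\alpha-1)m_h\le s\delta/2$. On the first event in the lemma,
\[
B_\delta(\tilde g)+s\delta-\alpha m_h\ge2c_2\delta^2\sqrt d.
\]
Markov's inequality with $F(x)=(x-\alpha m_h)_+^2$ bounds its probability by $CV_h/(\delta^4d)$. An exponential $F$ and Gaussian concentration give the bound $e^{-c\delta^4d}$. The second event is handled by Chebyshev's inequality and Gaussian concentration.

It remains to bound $m_h-m$ from below. Split $G=G'+G''$ into the degrees $k\le K_0$ and $k>K_0$. By \eqref{eq:dudley}, $\E\max G''\le m/2$ for a large absolute constant $K_0$. Also $\E(G'(v)-G'(v'))^2\lesssim\|v-v'\|^2$, so the Sudakov--Fernique inequality gives $m_h\ge\E\max(G+ch^2G')$. Evaluating at the maximizer of $G$, we find $m_h\ge m+ch^2(m-\E\max G'')\ge m+ch^2m/2$.
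\end{proof}

The definition of the maxima, together with Lemma \ref{lem:comp}, gives for $0<h\le1/2$
\begin{equation}\label{eq:response}
M_h-M_0\le h\ip{g_1}{v_h}\le M_{2h}-M_h,\qquad\E\ip{g_1}{v_h}\asymp h\sqrt d.
\end{equation}

\subsection{Sensitivity of the maximizer to noise}
Let $g'$ be an independent copy of $g$. For $\tau\ge0$, put
\[
g^\tau=e^{-\tau}g+\sqrt{1-e^{-2\tau}}\,g',\qquad q_\tau=\ip{v_h(g)}{v_h(g^\tau)}.
\]

\begin{lemma}\label{lem:gap}
There are absolute constants $q_*\in(0,1/4)$, $\tau_0\ge1$ and $C_3$ such that the following holds for $0\le h\le h_0$ and $\delta_h=C_3(h^2+\sqrt{\log d/d})$:
\begin{align*}
\PP(\delta\le|q_\tau|\le q_*)&\lesssim p_h(\delta)&&\text{for }\delta_h\le\delta\le q_*,\ \tau\ge0,\\
\PP(|q_\tau|>q_*)&\lesssim e^{-cd}&&\text{for }\tau\ge\tau_0.
\end{align*}
\end{lemma}

\begin{proof}
We use Theorem 1.1 of \citet{harge}: if $\tilde g$ has a log-concave density with respect to the law of a standard Gaussian vector $g$, then $\tilde g-\E\tilde g\preceq g$.

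The orthogonal group acts on the tensors $g_k$. Given $g$, draw an orthogonal matrix $Q$ with density proportional to $e^{\beta G_h(Qu)}$ with respect to Haar measure, and let $\tilde g=Q^{-1}g$. The density of $\tilde g$ with respect to the law of $g$ is $e^{\beta G_h(u)}/\int e^{\beta G_h}\,d\sigma$, where $\sigma$ is the uniform law on $S$. This is log-concave, so $\tilde g-\E\tilde g\preceq g$. Since $\|\tilde g\|=\|g\|$, the relation survives the limit $\beta\to\infty$. In that limit, which we use from now on, $Q$ is uniform among the orthogonal maps that send $u$ to $v_h(g)$.

Put $\tilde g^\tau=Q^{-1}g^\tau$. The vector $Q^{-1}g'$ is standard Gaussian and independent of $\tilde g$, so
\[
\hat g:=\tilde g^\tau-e^{-\tau}\E\tilde g\preceq g.
\]
Moreover, $\ip{v_h(\tilde g^\tau)}u=q_\tau$, and $M_h(\tilde g^\tau)$ has the law of $M_h$.

We next bound the field with coefficients $\E\tilde g$. At a point $v$ with $\ip vu=x$, it equals
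\[
a(x)=\E\bar G_x(v_h)+hx\,\E\ip{g_1}{v_h},
\]
where $\bar G_x(v)$ is the average of $G$ over $\{w\in S:\ip wv=x\}$. Since $G_h$ is odd, $|a(x)|\le m_h$. The Gaussian process $\bar G_x$ has variance $\E\xi(x^2+(1-x^2)\zeta)$, where $\zeta$ is the inner product of two independent uniform unit vectors in $\mathbb R^{d-1}$. We have $\E\xi((1-x^2)\zeta)=0$ by symmetry, and $\PP(|\zeta|>\frac12)\le2e^{-cd}$. So by \eqref{eq:xi}, for $|x|\le\frac12$ this variance is at most
\[
C\big(x^6+x^2/d+e^{-cd}\big).
\]
The plane rotation taking $v$ to $v'$ moves no unit vector by more than $\|v-v'\|$. Hence $\bar G_x$ inherits from $G$ the increment bound required in \eqref{eq:dudley}. With \eqref{eq:response}, we obtain for $d^{-1/2}\le\delta\le\frac14$
\[
\max_{|x|\le2\delta}|a(x)|\lesssim\delta^2\sqrt d\,\bigg(\Big(\delta+\frac1{\delta\sqrt d}\Big)\sqrt{\log\frac1\delta}+\frac{h^2}\delta\bigg).
\]
If $q_*$ is small and $C_3$ is large, this gives $\max_{|x|\le2\delta}|a(x)|\le c_2\delta^2\sqrt d$ for all $\delta\in[\delta_h,q_*]$.

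For such $\delta$, the event $\delta\le q_\tau\le2\delta$ implies $M_h(\tilde g^\tau)\le B_\delta(\hat g)+c_2\delta^2\sqrt d$. By Lemma \ref{lem:comp}, it has probability $O(p_h(\delta))$. Negative values of $q_\tau$ are treated with the cap around $-u$. Summing over $\delta,2\delta,4\delta,\dots$ proves the first claim; note that the exponential bound is trivial when $\delta^4d\le1$.

For the second claim, choose $\tau_0$ with $e^{-\tau_0}m_h\le c_2q_*^2\sqrt d$. Then the same argument applies to the whole cap $\{\ip vu\ge q_*\}$.
\end{proof}

\begin{lemma}\label{lem:chaos}
There is an absolute constant $A_0$ such that $V_h\lesssim h^3+d^{-1}\log^{A_0}d$ for $0\le h\le h_0$. If also $h^2d\ge\log^{A_0+3}d$, then
\[
\E q_{2h^2}^4\lesssim\omega^4,\qquad\omega:=h/\sqrt{\log(1/h)}.
\]
\end{lemma}

\begin{proof}
Let $\psi(\tau)=\PP(|q_\tau|>q_*)$. We first show that
\begin{equation}\label{eq:chaos}
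\psi(\tau)\lesssim\exp\big(-cd\,(\tau\wedge1)/\log^{A_0}d\big)\qquad\text{for }\tau\ge h^4\vee d^{-1}.
\end{equation}
By Lemma \ref{lem:gap}, we may assume $\tau<\tau_0$. Let $\Theta(g)=v_h(g)^{\otimes k}$, and let $\mathsf P_\tau$ be the Ornstein--Uhlenbeck semigroup. Then $\E q_\tau^k=\E\ip\Theta{\mathsf P_\tau\Theta}$ and $\E q_{2\tau}^k=\E\|\mathsf P_\tau\Theta\|^2$. By Cauchy--Schwarz, $(\E q_\tau^k)^2\le\E q_{2\tau}^k$. For even $k$ and $\delta\in[\delta_h,q_*]$, Lemma \ref{lem:gap} now yields
\begin{equation}\label{eq:double}
q_*^{2k}\,\psi(\tau)^2\le\psi(2\tau)+\delta^k+Ce^{-c\delta^4d}.
\end{equation}

Let $J$ be the least integer with $2^J\tau\ge\tau_0$, and put $\ell=\log(1/q_*)$. For $0\le j\le J$ define
\[
s_j=q_*^42^{-j/4},\qquad x_0=c'd,\qquad x_{j+1}=x_j\Big(\frac12-\frac\ell{\log(1/s_j)}\Big),
\]
where $c'$ is a small constant. Since $s_j\gtrsim\tau^{1/4}\ge h\vee d^{-1/4}$, we have $s_j\ge\delta_h$. Also $cs_j^4d\ge2^{-j}x_0\ge x_j$.

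We claim that $\psi(2^{J-j}\tau)\le C_*e^{-x_j}$ for a large constant $C_*$. For $j=0$ this is Lemma \ref{lem:gap}. To pass from $j$ to $j+1$, use \eqref{eq:double} with $\delta=s_j$ and the least even $k\ge x_j/\log(1/s_j)$. This gives
\[
\psi(2^{J-j-1}\tau)\le q_*^{-k}\big((C_*+1+C)e^{-x_j}\big)^{1/2}\le q_*^{-2}(C_*+1+C)^{1/2}e^{-x_{j+1}}\le C_*e^{-x_{j+1}}.
\]
Finally, for an absolute constant $A_0$,
\[
x_J=2^{-J}x_0\prod_{j<J}\Big(1-\frac{2\ell}{4\ell+(j/4)\log2}\Big)\gtrsim d\tau\,(J+1)^{-A_0}.
\]
As $J\lesssim\log d$, this proves \eqref{eq:chaos}.

For Lipschitz $F$, one has $\mathrm{Var}\,F(g)=\int_0^\infty e^{-\tau}\E\ip{\nabla F(g)}{\nabla F(g^\tau)}\,d\tau$ \citep{chat}. Therefore
\[
V_h=\int_0^\infty e^{-\tau}\,\E\big(h^2q_\tau+\xi(q_\tau)\big)\,d\tau\le h^3+2\int_0^\infty e^{-\tau}\,\E|q_\tau|^3\,d\tau.
\]
Integrating the tail bound $\min\{1,CV_h/(\delta^4d)\}$ of Lemma \ref{lem:gap} gives
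\begin{equation}\label{eq:moments}
\E|q_\tau|^3\lesssim\delta_h^3+(V_h/d)^{3/4}+\psi(\tau),\qquad\E q_\tau^4\lesssim\delta_h^4+\frac{V_h}d\log\frac1{\delta_h}+\psi(\tau).
\end{equation}
By \eqref{eq:chaos}, $V_h\lesssim h^3+d^{-1}\log^{A_0}d+(V_h/d)^{3/4}$. Young's inequality absorbs the last term at a cost of $O(d^{-3})$, which proves the variance bound. Insert that bound and \eqref{eq:chaos} into the second part of \eqref{eq:moments}, with $\tau=2h^2$. Since $\log(1/\delta_h)\le2\log(1/h)\le\log d$, every term is $O(\omega^4)$.
\end{proof}

From now on $A=A_0+3$, and we assume $h^2d\ge\log^Ad$, since otherwise Lemma \ref{lem:field} is void.

\subsection{Concentration in all directions at once}
Fix an absolute constant $C_4$, to be chosen in \eqref{eq:nu}. For $\lambda\ge h^2$, let $\mathcal P(\lambda)$ be the set of probability measures $\nu$ on $S$ such that
\[
\iint\ip v{v'}^4\,d\nu\,d\nu\le C_4\omega^4\qquad\text{and}\qquad\sup_{w\in S}\int\ip vw^2\,d\nu\le\lambda.
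\]
This set is weakly compact and invariant under orthogonal maps.

\begin{lemma}\label{lem:unif}
Suppose that $\mathcal P(\lambda)\ne\emptyset$ and that $\varphi:[-1,1]\to\mathbb R$ is $\sqrt d$-Lipschitz. Put
\[
\Psi(w)=\max_{\nu\in\mathcal P(\lambda)}\int\big(G(v)+\varphi(\ip vw)\big)\,d\nu(v).
\]
With probability at least $1-e^{-d}$, we have $\sup_{w\in S}|\Psi(w)-\Psi(u)|\lesssim h\sqrt{\lambda d}$.
\end{lemma}

\begin{proof}
Fix $w\ne u$ and let $a=(w-u)/\|w-u\|$. Condition on the projections of the tensors $g_k$ onto $(a^\perp)^{\otimes k}$. The reflection in $a^\perp$ fixes these projections, preserves the conditional law of $g$, and exchanges $u$ and $w$. So $\Psi(u)$ and $\Psi(w)$ have the same conditional mean.

As functions of the remaining coordinates of $g$, both are Lipschitz with constant $\kappa$, where
\[
\kappa^2=\max_{\nu\in\mathcal P(\lambda)}\iint\big(\xi(q)-\xi(q-p)\big)\,d\nu\,d\nu,\qquad q=\ip v{v'},\quad p=\ip va\ip{v'}a.
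\]
The integrand is $O(|p|q^2+|p|^3+q^4)$. This follows from \eqref{eq:xi} when $|q|\le\frac12$ and $|p|\le\frac14$, and from $|\xi|\le1$ otherwise. Moreover,
\[
\iint p^2\le\lambda^2,\qquad\iint p^4=\Big\langle\int v^{\otimes4}d\nu,\ a^{\otimes4}\Big\rangle^2\le\iint q^4\le C_4\omega^4.
\]
By Cauchy--Schwarz, $\kappa^2\lesssim\lambda\omega^2+\omega^4\lesssim\lambda\omega^2$.

Thus $\Psi(w)-\Psi(u)$ is sub-Gaussian with variance parameter $O(\lambda\omega^2)$. A union bound over an $h^2$-net of $S$ gives the bound $C\omega\sqrt{\lambda d\log(1/h)}=Ch\sqrt{\lambda d}$ on the net. Since $\Psi$ is $\sqrt d$-Lipschitz in $w$, passing to all of $S$ costs at most $h^2\sqrt d\le h\sqrt{\lambda d}$.
\end{proof}

\subsection{Conclusion of the proof}

\textbf{Part (a).} Apply Lemma \ref{lem:comp} to the field $G=G_0$, with $\pm u$ and $\delta=h,2h,4h,\dots$, and apply Chebyshev's inequality to $M_0$. We obtain
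\begin{equation}\label{eq:a}
|M_0-m|\le h^2\sqrt d,\qquad\max_v\Big(G(v)+\frac{c_2}2\sqrt d\,\ip uv^2\Big)\le m+2h^2\sqrt d,
\end{equation}
outside an event of probability $O(V_0/(h^4d))=O((h^2d)^{-2}\log^{A_0}d)$. This proves (a). The failure probability is also $O(\log^{-6}d)$, hence small for large $d$.

\medskip\noindent\textbf{Part (b), step 1: a spread-out measure on near-maximizers.} Let $\tau=h^2$, and let $\nu_g$ be the conditional law of $v_h(g^\tau)$ given $g$. Two conditionally independent copies of $g^\tau$ have correlation $e^{-2\tau}$. So Lemma \ref{lem:chaos} gives
\[
\E\iint\ip v{v'}^4\,d\nu_g\,d\nu_g=\E q_{2\tau}^4\lesssim\omega^4.
\]
We can write $g=e^{-\tau}g^\tau+\sqrt{1-e^{-2\tau}}\,g''$ with $g''$ standard Gaussian and independent of $g^\tau$. By \eqref{eq:response}, the non-negative variable $M_0-\int G\,d\nu_g$ therefore has mean
\[
m-e^{-\tau}\big(m_h-h\,\E\ip{g_1}{v_h}\big)\lesssim h^2\sqrt d.
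\]
In the same way, $Z=\int\ip{g_1}v\,d\nu_g$ satisfies $\E Z\gtrsim h\sqrt d$ and
\[
\E Z^2\le\E\ip{g_1}{v_h}^2+1\lesssim h^2d+h^{-2}(V_0+V_h+V_{2h})\lesssim h^2d.
\]
By the Paley--Zygmund inequality, $Z\ge ch\sqrt d$ with probability bounded away from zero. Intersect this event with \eqref{eq:a}, with $\|g_1\|\le2\sqrt d$, and with two events given by Markov's inequality. For a suitable $C_4$ and an absolute $p_*>0$, we find that with probability at least $p_*$,
\begin{equation}\label{eq:nu}
\iint\ip v{v'}^4\,d\nu_g\,d\nu_g\le C_4\omega^4,\qquad\int G\,d\nu_g\ge m-Ch^2\sqrt d,\qquad\int\Big\langle v,\frac{g_1}{\|g_1\|}\Big\rangle d\nu_g\ge ch.
\end{equation}

\medskip\noindent\textbf{Step 2: this measure has small second moments.} Apply Lemma \ref{lem:unif} with $\varphi(x)=\frac{c_2}2\sqrt d\,x^2$ to each $\lambda=2^jh^2\le2$, $j\ge0$, for which $\mathcal P(\lambda)\ne\emptyset$. With probability at least $p_*/2$, all these conclusions hold together with \eqref{eq:a} and \eqref{eq:nu}. On this event, take the least such $\lambda$ with $\nu_g\in\mathcal P(\lambda)$. If $\lambda>h^2$, some $w\in S$ has $\int\ip vw^2d\nu_g>\lambda/2$, and so
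\[
m-Ch^2\sqrt d+\frac{c_2}4\lambda\sqrt d\le\Psi(w)\le\Psi(u)+Ch\sqrt{\lambda d}\le m+2h^2\sqrt d+Ch\sqrt{\lambda d}.
\]
This forces $\lambda\le C_5h^2$ for an absolute constant $C_5\ge1$. Hence, with probability at least $p_*/2$, the measure $\nu_g$ satisfies \eqref{eq:nu} and belongs to $\mathcal P(C_5h^2)$.

\medskip\noindent\textbf{Step 3: from one direction to all directions.} Now define $\Psi$ with $\lambda=C_5h^2$ and $\varphi(x)=C_6h\sqrt d\,x$. The constant $C_6$ is chosen below, and we require $h_0\le1/C_6$. By Step 2, with probability at least $p_*/2$,
\[
\Psi(g_1/\|g_1\|)\ge m+(cC_6-C)h^2\sqrt d.
\]
Since $g_1$ is independent of $G$, the left side has the law of $\Psi(u)$. As a function of $g$, $\Psi(u)$ has squared Lipschitz constant at most $\max_\nu\iint|\ip v{v'}|^3\,d\nu\,d\nu\lesssim h^3$. Gaussian concentration and Lemma \ref{lem:unif} therefore show that, with probability at least $1-Ce^{-chd}-e^{-d}$,
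\[
\min_{w\in S}\Psi(w)\ge m+(cC_6-C)h^2\sqrt d.
\]
Here $c$ and $C$ do not depend on $C_6$, so we can fix $C_6$ with $cC_6-C\ge2$. Since $hd\ge\sqrt d$, the failure probability is $O(d^{-2})$, which is within the bound claimed in the lemma.

Work on the intersection of this event with \eqref{eq:a}, where $\Delta(v):=m+h^2\sqrt d-G(v)$ is non-negative. For each $w\in S$, a measure $\nu$ attaining $\Psi(w)$ satisfies
\[
\int\Delta\,d\nu+h^2\sqrt d\le C_6h\sqrt d\int\ip vw\,d\nu,\qquad\int\ip vw^2\,d\nu\le C_5h^2.
\]
Consequently $\int\ip vw\,d\nu\ge h/C_6$ and $\int\Delta\,d\nu\lesssim h^2\sqrt d$. By the Paley--Zygmund inequality, the cap $\{\ip vw\ge h/(2C_6)\}$ has $\nu$-measure at least $1/(4C_5C_6^2)$. It therefore contains a point $v$ with $\Delta(v)\lesssim h^2\sqrt d$. This proves (b). \qed

\end{document}
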